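\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand\R{\mathbb R}
\newcommand\gh{\mathfrak g}
\newcommand\N{\mathcal N}
\newcommand\pa{\partial}
\newcommand\jr{\langle r\rangle}
\newcommand\re[1]{(\ref{#1})}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Instability under constraint damping]{Nonlinear Instability of Minkowski Space under Constraint Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the constraint damping term that is added, in numerical relativity, to the Einstein vacuum equations in harmonic coordinates. At the linear level it damps every nonconstant mode of the constraint violation around Minkowski space. We prove that Minkowski space is nevertheless nonlinearly unstable, for every positive damping constant. A spherically symmetric solution with a localized violation that stays close to flat space up to time $T$, in a weighted $C^1$ norm, has mass $O(T^{-1/16})$. Hence arbitrarily small violations of nonzero mass drive the solution out of a fixed neighborhood of flat space.
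\end{abstract}

\maketitle

\section{Introduction}

Most numerical solutions of the Einstein equations are computed by free evolution: the constraints are imposed at the initial time, up to some error, and are not solved again. In harmonic coordinates $(t,x)\in\R\times\R^3$, the failure of the gauge condition and of the constraints is measured by
$$Z_\mu=-\tfrac12\, g_{\mu\lambda}g^{\alpha\beta}\Gamma^\lambda_{\alpha\beta}$$
and its time derivative. To keep $Z$ small, one replaces the vacuum equations by
\begin{equation}\label{main}
\Ric_{\mu\nu}+\nabla_\mu Z_\nu+\nabla_\nu Z_\mu
=\kappa\,\big(n_\mu Z_\nu+n_\nu Z_\mu-g_{\mu\nu}\,n^\lambda Z_\lambda\big).
\end{equation}
Here $\kappa>0$ is a constant, $n$ is the future unit normal to the slices $t=\text{const}$, and $Z$ is differentiated as if it were a one-form. This is a system of quasilinear wave equations for $g$, whose Cauchy data are free. Its solutions with $Z=0$ are vacuum metrics.

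The system \re{main} is due to Gundlach, Calabrese, Hinder and Mart\'\i n-Garc\'\i a \cite{GCHM}, who followed a proposal of Brodbeck, Frittelli, H\"ubner and Reula \cite{BFHR} for making the constraint surface an attractor. It is the damped Z4 system in harmonic gauge. Its damping term was used in the first simulation of a binary black hole through merger \cite{Pretorius}, and has been standard since (see \cite{LSKOR,WBH}). Rescaling the coordinates reduces every $\kappa>0$ to $\kappa=1$, which we assume from now on.

We describe the metric by
$$h^{\mu\nu}=\eta^{\mu\nu}-\sqrt{|g|}\,g^{\mu\nu},\qquad \eta=\operatorname{diag}(-1,1,1,1),$$
and its distance to Minkowski space at time $t$ by
\begin{equation}\label{norm}
\N(t)=\sup_{x\in\R^3}\big(|h|+|\pa h|\big)+\sup_{r\le t/2}\jr^{7/8}\big(|h|+\jr|\pa h|\big),
\end{equation}
where $r=|x|$ and $\jr=1+r$. When the constraints hold, the damping term vanishes and the behavior is known from the work of Lindblad and Rodnianski \cite[Theorem 1.1]{LR}.

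\begin{thm}[\cite{LR}]\label{LRthm}
Consider asymptotically flat data that satisfy the constraints and the gauge condition, and whose mass and weighted Sobolev norm in \cite{LR} are at most $\varepsilon$. If $\varepsilon$ is small, the solution is global, $Z=0$, and
$$\sup_x\big(|h|+|\pa h|\big)+\sup_{r\le t/2}(1+t)|\pa h|\le C\varepsilon(1+t)^{-1+C\varepsilon}.$$
In particular $\N(t)\le C\varepsilon$ and $\N(t)\to0$.
\end{thm}

The purpose of the damping is that the same should be true when the constraints are slightly violated. This is known only after linearization. It is shown in \cite{GCHM} that around Minkowski space every nonconstant Fourier mode of $Z$ decays, and the authors expect that for large $\kappa$ and small violations the nonlinear terms never become important in practice. The nonlinear problem is also left open in \cite{BFHR}, and the long wavelengths are singled out as not understood in \cite{LSKOR}. Friedrich \cite{Friedrich} found blow-up for the undamped equation of $Z$ on a frozen metric, and asked what happens when the metric is allowed to react. Weyhausen, Bernuzzi and Hilditch \cite{WBH} observed numerically, for a related system, that damping can make violations grow in strong fields. The rigorous results that we know of concern other equations. Keir \cite{Keir} proved global existence for small unconstrained data without damping. Hintz and Vasy \cite{HV} and Hintz \cite{Hintz23,Hintz26} use damping coefficients that decay at infinity. For a constant $\kappa>0$ we know of no nonlinear result in either direction.

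We show that the answer is negative. Let $h_M$ be the Schwarzschild solution of mass $M$ in harmonic coordinates,
$$h_M^{00}=\frac{(1+M/r)^3}{1-M/r}-1,\qquad h_M^{0i}=0,\qquad h_M^{ij}=\frac{M^2x^ix^j}{r^4}.$$
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and take as an example the data
\begin{equation}\label{data}
h|_{t=0}=(1-\chi(r))\,h_M,\qquad \pa_th|_{t=0}=0 .
\end{equation}
They have size $O(|M|)$ and violate the constraints only for $r\le2$. We prove that there are constants $\delta,C>0$ such that, for every small $M\ne0$,
\begin{equation}\label{result}
\N(t_*)=\delta\quad\text{at some time}\quad t_*\le C|M|^{-16}.
\end{equation}
This follows from Theorem \ref{rigid}, which covers all spherically symmetric data with a localized violation and nonzero mass, under weaker hypotheses than a bound on $\N$.

Informally, the mechanism is the following. The right-hand side of \re{main} acts as a source of gravity, so a violation behaves like matter of mass $M$. The damping makes this matter diffuse instead of radiate, and it spreads only to a distance $t^{1/2}$. To escape its own attraction it would have to reach the distance $(|M|t^2)^{1/3}$.

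Section \ref{sec2} collects the identities that we need. In Section \ref{sec3} we check that the linearized solution with the data \re{data} decays in the norm \re{norm}, so that \re{result} is a nonlinear effect. In Section \ref{sec4} we show that a solution close to flat space keeps its violation in the region $r\lesssim t^{5/8}$. In Section \ref{sec5} a virial identity shows that a nonzero mass cannot stay in so small a region.

The tools are classical. We use the exponentially weighted energies of Todorova and Yordanov \cite{TY} for damped waves, the dilation multiplier of Morawetz \cite{Morawetz}, and rescaled test functions as in Mitidieri and Pohozaev \cite{MP}. The main point is that, in space-time averages, all first derivatives of the metric are small compared with the gradient of the Newtonian potential $h^{00}$. This gives the virial identity a sign.

Finally we fix the notation. Greek indices run from $0$ to $3$, Latin indices $i,j$ from $1$ to $3$, and repeated indices are summed. Without an index, $\nabla$ is the Euclidean gradient in $x$, and $\pa=(\pa_t,\nabla)$. Norms of tensors are Euclidean norms of their Cartesian components. The constants in $\lesssim$ and $O(\cdot)$ are absolute. The letters $C_*$ and $T_0$ denote constants that may depend on the parameters $r_0,E_0,K$ of Definition \ref{adm}.

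\section{Notations and Preparations}\label{sec2}

\subsection{The reduced system}

Set $\gh^{\mu\nu}=\eta^{\mu\nu}-h^{\mu\nu}$ and
$$\phi=h^{00},\quad A^i=h^{0i},\quad S^{ij}=h^{ij},\quad w=|\pa_t\phi|+|\pa A|+|\pa S|,$$
$$L=\gh^{\alpha\beta}\pa_\alpha\pa_\beta,\qquad H^\nu=\pa_\mu h^{\mu\nu}=-2\sqrt{|g|}\,Z^\nu,\qquad \tau^\mu=\sqrt{|g|}\,n^\mu .$$
In this section we assume that $|h|+|\pa h|\le\delta$, with $\delta$ small. Then $g$ and $\tau$ are smooth functions of $h$, and $|Z|+|H|\lesssim|\pa h|$. Since $n^\mu$ is proportional to $\gh^{\mu0}$,
\begin{equation}\label{tau}
\tau^0=1+O(|h|),\qquad \tau^i=\tau^0v^i,\quad\text{where}\quad v=\frac{A}{1+\phi}.
\end{equation}
In terms of the Einstein tensor $G$, \re{main} reads
\begin{equation}\label{einstein}
G^{\mu\nu}+\nabla^\mu Z^\nu+\nabla^\nu Z^\mu-g^{\mu\nu}\nabla_\lambda Z^\lambda=n^\mu Z^\nu+n^\nu Z^\mu .
\end{equation}

We recall the identity of Landau and Lifshitz (\cite[\S96]{LL}, \cite[\S6.1]{PW}). For every Lorentzian metric,
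\begin{equation}\label{LLid}
\pa_\alpha\pa_\beta\big(\gh^{\mu\nu}\gh^{\alpha\beta}-\gh^{\mu\alpha}\gh^{\nu\beta}\big)=2|g|\,G^{\mu\nu}+\Theta^{\mu\nu},
\end{equation}
where
\begin{align*}
\Theta^{\mu\nu}={}&\pa_\alpha\gh^{\mu\nu}\pa_\beta\gh^{\alpha\beta}-\pa_\alpha\gh^{\mu\alpha}\pa_\beta\gh^{\nu\beta}
+\tfrac12g^{\mu\nu}g_{\alpha\beta}\,\pa_\sigma\gh^{\alpha\rho}\pa_\rho\gh^{\beta\sigma}\\
&-g_{\beta\rho}\big(g^{\mu\alpha}\pa_\sigma\gh^{\nu\rho}+g^{\nu\alpha}\pa_\sigma\gh^{\mu\rho}\big)\pa_\alpha\gh^{\beta\sigma}
+g_{\alpha\beta}g^{\rho\sigma}\pa_\rho\gh^{\mu\alpha}\pa_\sigma\gh^{\nu\beta}\\
&+\tfrac18\big(2g^{\mu\alpha}g^{\nu\beta}-g^{\mu\nu}g^{\alpha\beta}\big)\big(2g_{\rho\sigma}g_{\lambda\gamma}-g_{\sigma\lambda}g_{\rho\gamma}\big)\pa_\alpha\gh^{\rho\gamma}\pa_\beta\gh^{\sigma\lambda}.
\end{align*}

\begin{lem}\label{reduced}
The system \re{main} has the form
\begin{equation}\label{red}
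Lh^{\mu\nu}=\tau^\mu H^\nu+\tau^\nu H^\mu-\Lambda^{\mu\nu},
\end{equation}
where $\Lambda^{\mu\nu}$ is a quadratic form in $\pa h$ with coefficients smooth in $h$, and
\begin{equation}\label{trace}
\Lambda^{ii}=-\tfrac18|\nabla\phi|^2+O\big(w|\pa h|+|h||\pa h|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Put $D^{\mu\nu}=\gh^{\mu\alpha}\pa_\alpha H^\nu+\gh^{\nu\alpha}\pa_\alpha H^\mu-\gh^{\mu\nu}\pa_\alpha H^\alpha$. Up to terms that are bilinear in $H$ and $\pa h$, the left side of \re{LLid} equals
$$-Lh^{\mu\nu}+D^{\mu\nu}-\pa_\beta h^{\mu\alpha}\pa_\alpha h^{\nu\beta}.$$
Up to terms of the same kind, \re{einstein} gives $2|g|G^{\mu\nu}=D^{\mu\nu}-\tau^\mu H^\nu-\tau^\nu H^\mu$. Thus \re{red} holds with $\Lambda^{\mu\nu}=\Theta^{\mu\nu}+\pa_\beta h^{\mu\alpha}\pa_\alpha h^{\nu\beta}$ plus such terms.

For \re{trace} it suffices to evaluate $\Lambda^{ij}$ when $h=0$ and $w=0$. Then $H=0$ and only the last term of $\Theta^{ij}$ survives. It equals $\frac14\pa_i\phi\,\pa_j\phi-\frac18\delta^{ij}|\nabla\phi|^2$.
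\end{proof}

For $a\in\{0,1,2\}$ let $P_a=\pa_t^2+a\pa_t-\Delta$.

\begin{lem}\label{structure}
A solution of \re{red} has the following properties.
\begin{itemize}
\item[(i)] The tensor $\tilde S^{ij}=S^{ij}-A^iA^j/(1+\phi)$ satisfies $L\tilde S=O(|\pa h|^2)$.
\item[(ii)] $H^\nu=\pa_\alpha U^{\alpha\nu}+O(|\pa h|^2)$, with $|U|\lesssim|\pa h|$.
\item[(iii)] We have
\begin{equation}\label{fourth}
P_1P_2H^0=P_1\pa_\mu F^{\mu0}-\pa_i\pa_\mu F^{\mu i},\qquad F^{\mu\nu}=Q^{\mu\nu}+\pa_\alpha J^{\alpha\mu\nu},
\end{equation}
where $|J|\lesssim|h||\pa h|$, $|Q|\lesssim|\pa h|^2$, and $Q^{ii}$ has the form \re{trace}.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the chain rule,
$$L\tilde S^{ij}=LS^{ij}-v^iLA^j-v^jLA^i+v^iv^jL\phi+O(|\pa h|^2).$$
When \re{red} is inserted, the terms containing $H$ linearly cancel by \re{tau}.

(ii) The components $\mu=0$ of \re{red} can be solved for $H$, in the form $H^\nu=c^\nu_\lambda(h)(Lh^{0\lambda}+\Lambda^{0\lambda})$ with smooth $c$. Take $U^{\alpha\nu}=c^\nu_\lambda\gh^{\alpha\beta}\pa_\beta h^{0\lambda}$.

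(iii) With $\sigma^\mu=\tau^\mu-\delta^\mu_0=O(|h|)$, we write \re{red} as
\begin{equation}\label{flat}
P_0h^{\mu\nu}+\delta^\mu_0H^\nu+\delta^\nu_0H^\mu=F^{\mu\nu},
\end{equation}
$$F^{\mu\nu}=\Lambda^{\mu\nu}-h^{\alpha\beta}\pa_\alpha\pa_\beta h^{\mu\nu}-\sigma^\mu H^\nu-\sigma^\nu H^\mu .$$
The divergence of \re{flat} gives $P_1H^i=\pa_\mu F^{\mu i}$ and $P_2H^0+\pa_iH^i=\pa_\mu F^{\mu0}$. Eliminating $H^i$ yields the equation in \re{fourth}. Next,
\begin{align*}
h^{\alpha\beta}\pa_\alpha\pa_\beta h^{\mu\nu}&=\pa_\alpha(h^{\alpha\beta}\pa_\beta h^{\mu\nu})-H^\beta\pa_\beta h^{\mu\nu},\\
\sigma^\mu H^\nu&=\pa_\alpha(\sigma^\mu U^{\alpha\nu})-U^{\alpha\nu}\pa_\alpha\sigma^\mu+O(|h||\pa h|^2).
\end{align*}
This defines $J$ and $Q$. Since $|\pa h^{ij}|\le w$ and $|\pa\sigma^i|\lesssim w+|h||\pa h|$, we get $Q^{ii}-\Lambda^{ii}=O(w|\pa h|+|h||\pa h|^2)$.
\end{proof}

\subsection{The equation of the violation}

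We write $|Z|_1=(|Z|^2+|\pa Z|^2)^{1/2}$. By \re{main}, $|\Ric|+|G|\lesssim|Z|_1$.

\begin{lem}\label{subsid}
The covariant components of $Z$ satisfy
\begin{align*}
-LZ_i+\pa_tZ_i&=O\big(|h||\pa Z_i|+|\pa h||Z|_1\big),\\
-LZ_0+2\pa_tZ_0-\pa_iZ_i&=O\big(|h||\pa Z|+|\pa h||Z|_1\big).
\end{align*}
\end{lem}

\begin{proof}
The divergence of \re{einstein} is
$$\nabla^\mu\nabla_\mu Z_\nu+\Ric_{\nu\mu}Z^\mu=\nabla^\mu(n_\mu Z_\nu+n_\nu Z_\mu).$$
Second derivatives of $g$ enter the coefficients of $\nabla^\mu\nabla_\mu Z_\nu$ only through $g^{\alpha\beta}(\pa_\alpha\Gamma^\lambda_{\beta\nu})Z_\lambda$. By the definitions of the curvature and of $Z$,
$$g^{\alpha\beta}\pa_\alpha\Gamma^\lambda_{\beta\nu}=-2\pa_\nu Z^\lambda-\Ric^\lambda{}_\nu+O(|\pa h|^2)=O(|Z|_1+|\pa h|^2).$$
As $|Z|\lesssim|\pa h|$, we obtain
$$g^{\alpha\beta}\pa_\alpha\pa_\beta Z_\nu=n^\mu\pa_\mu Z_\nu+n_\nu g^{\mu\lambda}\pa_\mu Z_\lambda+O(|\pa h||Z|_1).$$
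It remains to multiply by $\sqrt{|g|}$ and to use $n_i=0$ and $n_0=-1+O(|h|)$.
\end{proof}

\subsection{Spherical symmetry and mass}

Suppose that $g$ is invariant under rotations of $x$. Then $A$ is a radial vector field, so $\pa_iA^j=\pa_jA^i$. Also $g=g_{ab}\,dy^ady^b+\varrho^2d\Omega^2$ with $y=(t,r)$, where
\begin{equation}\label{area}
\varrho=r(1+O(|h|)),\qquad |\pa_a(\varrho-r)|\lesssim|h|+r|\pa h|.
\end{equation}
The Misner--Sharp mass and its derivatives are given by (see \cite{Hayward})
\begin{equation}\label{mass}
m=\frac\varrho2\big(1-g^{ab}\pa_a\varrho\,\pa_b\varrho\big),\qquad
\pa_am=\frac{\varrho^2}2\big(G_{ab}-g_{ab}\,g^{cd}G_{cd}\big)\pa^b\varrho .
\end{equation}

\begin{defi}\label{adm}
A smooth spherically symmetric solution of \re{main} on $[0,T]\times\R^3$ is called $\delta$-admissible, with parameters $r_0,E_0,K$, if
\begin{itemize}
\item[(H0)] at $t=0$, $|Z|_1$ vanishes for $r\ge r_0$ and $\int|Z|_1^2\,dx\le E_0$;
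\item[(H1)] $|h|+|\pa h|\le\delta$ everywhere, and $r|\pa h|\le\delta$ for $r\le t/2$;
\item[(H2)] $|h|+r|\pa h|\le Kr^{-7/8}$ for $t^{5/8}\le r\le t/2$.
\end{itemize}
\end{defi}

No decay is assumed in (H1), and $K$ need not be small. The bound $\N\le\delta$ implies (H1), and (H2) with $K=1$.

By Lemma \ref{subsid} and finite speed of propagation, $Z=0$ for $r\ge r_0+2t$. In that region $G=0$, so $m$ is a constant $M$. We call it the \emph{mass} of the solution. It is determined by the initial data, and for \re{data} it is the parameter $M$.

\section{Decay rate of the linear system}\label{sec3}

The linearization of \re{main} at Minkowski space is \re{flat} with $F=0$. The derivative of the data \re{data} at $M=0$ is
$$\phi=4(1-\chi(r))/r,\qquad A=0,\qquad S=0,\qquad \pa_th=0.$$

\begin{pro}\label{linear}
The solution of the linearized system with these data satisfies
$$|\pa^jh|\lesssim(1+\sqrt t+r)^{-1-j},\qquad j=0,1.$$
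In particular $\N(t)\lesssim(1+t)^{-1/16}$.
\end{pro}

\begin{proof}
We have $A=0$, $S=0$ and $P_2\phi=0$. Since $f=-\Delta\phi|_{t=0}$ is in $C_c^\infty$, the Fourier transform of $\phi$ is $\Phi(t,\xi)|\xi|^{-2}\hat f(\xi)$, where
$$\Phi_{tt}+2\Phi_t+|\xi|^2\Phi=0,\qquad \Phi(0)=1,\quad\Phi_t(0)=0.$$
The characteristic roots are $-1\pm\sqrt{1-|\xi|^2}$. For low frequencies $|\xi|\le\frac12$, the explicit solution gives
$$|\pa_\xi^\gamma\Phi|+|\xi|^{-2}|\pa_\xi^\gamma\Phi_t|\le C_\gamma|\xi|^{-|\gamma|}e^{-c|\xi|^2t}.$$
For high frequencies $|\xi|\ge\frac12$, the derivatives $\pa_\xi^\gamma\Phi$ and $\pa_\xi^\gamma\Phi_t$ are bounded by $e^{-ct}$ times a power of $|\xi|$. Put $\ell=1+\sqrt t+r$. Integration by parts in $\xi$ shows that the dyadic piece of $\pa^j\phi$ at frequency $\lambda$ is $O(\lambda^{1+j}(1+\lambda\ell)^{-3})$. The sum over $\lambda$ is $O(\ell^{-1-j})$.
\end{proof}

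\section{Localization of the violation}\label{sec4}

The equation of $Z_0$ contains the term $\pa_iZ_i$, which is not small. At frequency $k$ we compensate for it by giving $Z_0$ the weight $k$. For $0<k\le1$ let
$$V=(kZ_0,Z_1,Z_2,Z_3),\qquad \Omega_k(t)=\{x:\ |h|>k\ \text{ or }\ |\pa h|>k^3\}.$$

\begin{lem}\label{energy}
There are absolute constants $C_0$ and $k_0$, with $C_0k_0\le\frac12$, such that the following holds for every $\delta$-admissible solution with $\delta\le k_0^3$. For $0<k\le k_0$ there is a density $q$, with $|V|^2+|\pa V|^2\le q\lesssim|V|^2+|\pa V|^2$, such that for $\omega=1$ and for $\omega=e^{2kr}$,
\begin{equation}\label{en}
\frac d{dt}\int\omega q\,dx\le C_0k^2\int\omega|V|^2dx+\frac{C_0}k\int_{\Omega_k(t)}\omega|Z|_1^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{subsid}, each component $u$ of $V$ solves $-Lu+au_t=f$, with $a\in\{1,2\}$ and
$$|f|\lesssim(k+|h|)|\pa V|+k^{-1}|\pa h|\big(|V|+|\pa V|\big).$$
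We multiply by $u_t+\frac12u$ and obtain
\begin{multline*}
\pa_tq_u-\pa_i\big(\gh^{i\beta}\pa_\beta u\,(u_t+\tfrac12u)\big)+au_t^2+\tfrac12\gh^{\alpha\beta}\pa_\alpha u\,\pa_\beta u\\
=O\big((|f|+|\pa h||\pa u|)(|\pa u|+|u|)\big),
\end{multline*}
where
$$q_u=-\gh^{0\beta}\pa_\beta u\,(u_t+\tfrac12u)+\tfrac12\gh^{\alpha\beta}\pa_\alpha u\,\pa_\beta u+\tfrac a4u^2.$$
At $h=0$ the form $q_u=\frac12|\pa u|^2+\frac12uu_t+\frac a4u^2$ is positive definite, and the last two terms on the left are at least $\frac12|\pa u|^2$. Since $h$ is small and $|\nabla\omega|\le2k\omega$, it follows that
\begin{multline*}
\frac d{dt}\int\omega\sum_uq_u+\frac13\int\omega|\pa V|^2\\
\lesssim\int\omega\Big((k+|h|)|\pa V|+\frac{|\pa h|}k(|V|+|\pa V|)\Big)\big(|V|+|\pa V|\big).
\end{multline*}
Outside $\Omega_k$ the integrand on the right is $O(\omega k|\pa V|^2+\omega k|V||\pa V|+\omega k^2|V|^2)$. For small $k_0$, Young's inequality absorbs all of it except $O(\omega k^2|V|^2)$. On $\Omega_k$ it is $O(\omega k^{-1}|Z|_1^2)$. Take for $q$ a fixed multiple of $\sum q_u$, and decrease $k_0$ so that $C_0k_0\le\frac12$.
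\end{proof}

\begin{pro}\label{front}
Let $R=\frac12(C_0+4)\,T^{5/8}$. For a $\delta$-admissible solution with $\delta\le k_0^3$ and $T\ge T_0$, and for $0\le t\le T$,
\begin{equation}\label{small}
\int_{r\ge R}|Z|_1^2\,dx\le e^{-T^{1/4}},
\end{equation}
\begin{equation}\label{massR}
|m(t,r)-M|\le T^{-1}\quad\text{for }r\ge R.
\end{equation}
\end{pro}

\begin{proof}
We apply Lemma \ref{energy} three times. For $k=k_0$ the set $\Omega_k$ is empty.

First take $k=k_0$ and $\omega=1$. Since $Z$ is bounded and supported in $r\le r_0+2t$,
\begin{equation}\label{poly}
\int|Z|_1^2\,dx\le C_*(1+t)^4 .
\end{equation}

Next take $k=k_0$ and $\omega=e^{2k_0r}$. Gronwall's inequality gives $\int e^{2k_0r}|Z|_1^2\le C_*e^{k_0t/2}$, hence
\begin{equation}\label{outer}
\int_{r\ge t/2}e^{k_0r}|Z|_1^2\,dx\le C_* .
\end{equation}

Finally take $k=T^{-3/8}\le k_0/2$ and $\omega=e^{2kr}$. For $T^{5/8}\le r\le t/2$ and $T$ large, (H2) gives
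$$|h|\le KT^{-35/64}\le k,\qquad|\pa h|\le KT^{-75/64}\le k^3.$$
So $\Omega_k(t)$ lies in the union of $\{r\le T^{5/8}\}$ and $\{r\ge t/2\}$. On the first set we use \re{poly} and $\omega\le e^{2T^{1/4}}$, and on the second we use \re{outer}. As $k^2T=T^{1/4}$, Gronwall's inequality gives
$$\int e^{2kr}|Z|_1^2\,dx\le C_*k^{-3}T^5e^{(C_0+2)T^{1/4}}\le e^{(C_0+3)T^{1/4}}$$
for $T$ large. Since $2kR=(C_0+4)T^{1/4}$, this proves \re{small}.

By \re{area} and \re{mass}, $|\pa_rm|\lesssim r^2\jr|Z|_1$. We integrate from $r$ to $r_0+2T$ and use \re{small} with the Cauchy--Schwarz inequality. This gives $|m-M|\le C_*T^{5/2}e^{-T^{1/4}/2}$, which implies \re{massR}.
\end{proof}

\section{Nonlinear Theory}\label{sec5}

\subsection{A general result}

\begin{thm}\label{rigid}
There is an absolute constant $\delta>0$ with the following property. For all $r_0,E_0,K$ there are $C_*$ and $T_0$ such that the mass of every $\delta$-admissible solution on $[0,T]\times\R^3$ with $T\ge T_0$ satisfies
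$$|M|\le C_*T^{-1/16}.$$
In particular, a solution that satisfies {\rm(H0)--(H2)} for all $t\ge0$ has mass zero.
\end{thm}

\begin{proof}
Let $R$ be as in Proposition \ref{front}, and let $T$ be so large that $2R\le T/8$. Fix $\vartheta\in C_c^\infty((\frac12,1))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[\frac58,\frac78]$. Set
$$\zeta=\big(\vartheta(t/T)\,\chi(8r/T)\big)^{10},\qquad e=|\pa h|^2+\frac{|h|^2}{r^2},$$
$$X=\iint\zeta e\,dx\,dt,\qquad \|u\|^2=\iint\zeta|u|^2dx\,dt .$$
The support of $\zeta$ lies in $r\le t/2$, so $|h|+|\pa h|+r|\pa h|\le2\delta$ there. Moreover $|\pa^j\zeta|\lesssim T^{-j}\zeta^{1-j/10}$ for $j\le10$. Steps 1 to 4 prove that
\begin{equation}\label{upper}
X\le C_*T^{1/4}.
\end{equation}

\smallskip\noindent
{\it Step 1: derivatives of the cut-off.} Let $B=\iint_{\supp\zeta}(\jr/T)^{10}e$. By (H1), the region $r\le T^{5/8}$ contributes $O(T^{13/8-30/8})$ to $B$. By (H2), $e\lesssim K^2r^{-15/4}$ in the remaining region, which therefore contributes $O(K^2T^{1/4})$. So $B\le C_*T^{1/4}$, and \re{upper} holds if $X\le\delta^{-10}B$.

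We may thus assume that $B\le\delta^{10}X$. H\"older's inequality then gives
\begin{equation}\label{cut}
\iint\jr^j|\pa^j\zeta|\,e\lesssim X^{1-j/10}B^{j/10}\le\delta X,\qquad1\le j\le4 .
\end{equation}
In particular,
\begin{equation}\label{div}
\iint\zeta\,\pa_\alpha I^\alpha=O(\delta X)\quad\text{whenever}\quad|I|\lesssim\jr\,e .
\end{equation}
Since $\Div(x/r^2)=r^{-2}$, integration by parts gives the Hardy inequality $\|h/r\|^2\lesssim\|\nabla h\|\,\|h/r\|+\delta X$. For small $\delta$ we conclude that
\begin{equation}\label{hardy}
X\lesssim\|\pa h\|^2\lesssim\|\nabla\phi\|^2+\|w\|^2 .
\end{equation}

\smallskip\noindent
{\it Step 2: the spatial components.} Let $u$ be a component of $\tilde S$ and $Du=x\cdot\nabla u+u$. Then
\begin{align*}
Lu\,Du={}&\pa_\alpha\big(\gh^{\alpha\beta}\pa_\beta u\,Du\big)-\tfrac12\pa_i\big(x^i\gh^{\alpha\beta}\pa_\alpha u\,\pa_\beta u\big)\\
&-\gh^{i\beta}\pa_iu\,\pa_\beta u+\tfrac12\gh^{\alpha\beta}\pa_\alpha u\,\pa_\beta u+O(r|\pa h|\,e).
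\end{align*}
The second line equals $-\frac12|\pa u|^2+O(\delta e)$. By Lemma \ref{structure}(i), the left side is $O(r|\pa h|e)=O(\delta e)$. So \re{div} gives $\|\pa\tilde S\|^2\lesssim\delta X$. Since $|\pa S-\pa\tilde S|\lesssim\delta|\pa h|$,
\begin{equation}\label{S}
\|\pa S\|^2\lesssim\delta X .
\end{equation}

\smallskip\noindent
{\it Step 3: the components $A$ and $\phi_t$.} For components $u,u'$ of $h$ and any index $\lambda$,
\begin{multline*}
Lu\,\pa_\lambda u'+Lu'\,\pa_\lambda u=\pa_\alpha\big(\gh^{\alpha\beta}(\pa_\beta u\,\pa_\lambda u'+\pa_\beta u'\,\pa_\lambda u)\big)\\
-\pa_\lambda\big(\gh^{\alpha\beta}\pa_\alpha u\,\pa_\beta u'\big)+O(|\pa h|^3).
\end{multline*}
Hence, by \re{div},
\begin{equation}\label{bil}
\iint\zeta\big(Lu\,\pa_\lambda u'+Lu'\,\pa_\lambda u\big)=O(\delta X).
\end{equation}
From \re{red} we have
$$LA^i=A^i_t+\pa_jS^{ij}+O(\delta|\pa h|),\qquad L\phi=2\phi_t+2\Div A+O(\delta|\pa h|).$$

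Take $u=u'=A^i$ and $\lambda=0$ in \re{bil}. This gives $\|A_t\|^2\lesssim\|A_t\|\,\|\pa S\|+\delta X$. With \re{S},
\begin{equation}\label{At}
\|A_t\|^2+\|LA\|^2\lesssim\delta X .
\end{equation}
The identity $\phi_t\Div A-\nabla\phi\cdot A_t=\pa_t(\phi\Div A)-\Div(\phi A_t)$, together with \re{div} and \re{At}, then yields
\begin{equation}\label{cross}
\iint\zeta\,\phi_t\Div A=O(\delta^{1/2}X).
\end{equation}

Take $u=u'=\phi$ and $\lambda=0$ in \re{bil}. By \re{cross} we get $\|\phi_t\|^2\lesssim\delta^{1/2}X$.

Take $u=\phi$, $u'=A^i$ and $\lambda=i$, and sum over $i$. This gives
$$2\|\Div A\|^2+2\iint\zeta\,\phi_t\Div A+\iint\zeta\,LA\cdot\nabla\phi=O(\delta X).$$
By \re{At} and \re{cross}, $\|\Div A\|^2\lesssim\delta^{1/2}X$. Since $\pa_iA^j=\pa_jA^i$,
$$|\nabla A|^2=(\Div A)^2+\pa_i\big(A^j\pa_jA^i-A^i\Div A\big),$$
so the same bound holds for $\|\nabla A\|^2$. Altogether,
\begin{equation}\label{slave}
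\|w\|^2\lesssim\delta^{1/2}X .
\end{equation}

\smallskip\noindent
{\it Step 4: the virial identity.} We test \re{fourth} against $\Psi=\frac12r^2\zeta$. With $P_a^*=\pa_t^2-a\pa_t-\Delta$,
$$\iint H^0P_2^*P_1^*\Psi=-\iint\big(F^{\mu0}\pa_\mu P_1^*\Psi+F^{0i}\pa_t\pa_i\Psi+F^{ij}\pa_i\pa_j\Psi\big).$$
All operators acting on $\Psi$ on the right have order two or three. The only term in which $\zeta$ is not differentiated is $\zeta F^{ii}$. The other terms have the form $F^{\mu\nu}\Xi$, where $\Xi$ is a constant multiple of $x^\gamma\pa^\beta\zeta$ with $|\gamma|\le|\beta|$ and $1\le|\beta|\le3$. Recall that $F=Q+\pa J$, with $|Q|\lesssim e$ and $|J|\lesssim re$. After integrating the $J$ terms by parts, \re{cut} shows that
$$\iint H^0P_2^*P_1^*\Psi=-\iint\zeta Q^{ii}+O(\delta X).$$
By Lemma \ref{structure}(iii) and \re{slave},
\begin{equation}\label{virial}
\tfrac18\|\nabla\phi\|^2=\iint H^0P_2^*P_1^*\Psi+O(\delta^{1/4}X).
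\end{equation}

To estimate the integral, put $W=\chi(r/R)P_2^*P_1^*\Psi$. The function $P_2^*P_1^*\Psi-W$ is $O(1)$ and is supported in $R\le r\le T/4$. By \re{small} its contribution is $O(1)$ for $T$ large. On $r\le2R$ the function $\zeta$ depends only on $t$, and
$$P_2^*P_1^*\Psi=\tfrac12r^2\big(\zeta''''-3\zeta'''+2\zeta''\big)-3\big(2\zeta''-3\zeta'\big).$$
Since $T\le R^2$ and $R\le T$, it follows that $|W|+R|\pa W|\lesssim R^2T^{-2}\zeta^{1/2}$. Lemma \ref{structure}(ii) and the bound $|\pa h|\le\delta/r$ now give
\begin{align*}
\Big|\iint H^0W\Big|&\lesssim\iint|\pa h|\big(|\pa W|+|\pa h||W|\big)\\
&\lesssim\frac{R^2}{T^2}\iint_{r\le2R}\zeta^{1/2}\frac{|\pa h|}r\lesssim\Big(\frac{R^5}{T^3}\Big)^{1/2}X^{1/2}.
\end{align*}
We combine this with \re{hardy}, \re{slave} and \re{virial}:
$$X\lesssim\delta^{1/4}X+\big(R^5T^{-3}\big)^{1/2}X^{1/2}+1 .$$
The implied constant is absolute, so we can fix $\delta\le k_0^3$ small enough to absorb the first term. Then $X\lesssim R^5T^{-3}+1\lesssim T^{1/8}$, and \re{upper} is proved.

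\smallskip\noindent
{\it Step 5: the mass.} On the set where $\frac58T\le t\le\frac78T$ and $R\le r\le2R$ we have $\zeta=1$ and $r|\pa h|\le\delta$. There \re{area} and \re{mass} give $|m|\lesssim r(|h|+r|\pa h|)$, that is, $m^2\lesssim r^4e$. Integrating over this set and using \re{massR},
$$\frac TR\,\big(|M|-T^{-1}\big)_+^2\lesssim X\le C_*T^{1/4}.$$
Since $T/R$ is a constant multiple of $T^{3/8}$, this gives $|M|\le C_*T^{-1/16}$.
\end{proof}

\subsection{Application to small data}

\begin{cor}\label{instab}
Let $\delta$ be the constant of Theorem \ref{rigid}.
\begin{itemize}
\item[(i)] No smooth spherically symmetric data with compactly supported violation and nonzero mass, however small, have a global solution of \re{main} with $\sup_t\N(t)\le\delta$.
\item[(ii)] There is a constant $C$ such that, for all small $M\ne0$, the solution with data \re{data} has $\N(0)\le C|M|$ and is smooth up to a time $t_*\le C|M|^{-16}$ at which $\N(t_*)=\delta$.
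\end{itemize}
\end{cor}

\begin{proof}
Part (i) is the last assertion of Theorem \ref{rigid}.

For (ii), the bound on $\N(0)$ is immediate, and (H0) holds with $r_0=2$ and with $E_0$ independent of $M$. By the classical local theory, there is a smooth solution. It is spherically symmetric by uniqueness. As long as $\N\le\delta$ it equals $h_M$ for $r\ge2+2t$, and $\N$ is continuous. The coefficients of $L$ depend only on $h$, so by the standard continuation principle the solution persists as long as $|h|+|\pa h|\le\delta$.

Let $T=C|M|^{-16}$, with $C$ so large that $T\ge T_0$ and $C_*T^{-1/16}<|M|$, where $C_*$ and $T_0$ correspond to $K=1$. If $\N$ did not reach $\delta$ by time $T$, the solution would be $\delta$-admissible on $[0,T]$. This contradicts Theorem \ref{rigid}.
\end{proof}

The unstable data are not confined to the symmetric class. By continuous dependence on $[0,t_*]$, every sufficiently small smooth perturbation of \re{data} supported in $r\le2$, symmetric or not, gives a solution for which $\N$ exceeds $\delta/2$.

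\subsection{Other cases}

Theorem \ref{rigid} shows that a solution of nonzero mass must either break down, or cease to be small in the sense of (H1), or fail the decay (H2) for every $K$. It does not say which of these happens, and it does not describe the final state. The exponent $16$ is probably far from optimal: comparing $t^{1/2}$ with $(|M|t^2)^{1/3}$ suggests that the instability sets in at times of order $M^{-2}$. Nonzero gauge source functions, bounded computational domains, and nonzero values of the second damping parameter of \cite{GCHM} are not covered by our proof.

\end{document}
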